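\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introgrid}{Theorem~\ref{thm:grid}}
\newtheorem*{introinv}{Theorem~\ref{thm:inv}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Os}{\mathbb O}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\W}{\mathcal W}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the invariance of graph Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harvey and O'Donnol assign a bigraded chain complex to a grid diagram of a transverse spatial graph, and prove that its quasi-isomorphism type depends only on the spatial graph. We give a short proof of this theorem and of the grid move theorem on which it rests. To prove the grid move theorem, we read a diagram one column at a time and check that grid moves imply the axioms of a ribbon category. To prove commutation invariance, we count only rectangles, but weight them by $2\times2$ matrices. The identity $T+\adj T=\tr T$ then gives both chain maps and both homotopies at once. Stabilization invariance is also read off from the square of a single rectangle count.
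\end{abstract}

\maketitle

\section{Introduction}

Knot Floer homology was first constructed with holomorphic disks, by Ozsv\'ath and Szab\'o \cite{OS} and by Rasmussen \cite{Ras}. Manolescu, Ozsv\'ath and Sarkar \cite{MOS} computed it from a grid diagram, and Manolescu, Ozsv\'ath, Szab\'o and Thurston \cite{MOST} proved its invariance combinatorially. Harvey and O'Donnol \cite{HO} carried this theory over to transverse spatial graphs. There are also holomorphic theories for graphs, due to Bao \cite{Bao} and to Alishahi and Eftekhary \cite{AE}. The goal of this paper is to simplify both the topological and the algebraic half of the invariance proof in \cite{HO}.

Roughly, a transverse spatial graph is an oriented spatial graph whose incoming and outgoing edges are kept apart at each vertex by a small disk. It can be represented by a grid diagram in which a row or column may contain several $X$'s. In Section~\ref{sec:grid} we reprove the following theorem of \cite{HO}.

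\begin{introgrid}
Any two graph grid diagrams of the same transverse spatial graph are connected by finitely many graph grid moves.
\end{introgrid}

The original proof starts from the theorem of Cromwell \cite{Crom} and Dynnikov \cite{Dyn} for links, and then treats each Reidemeister move and planar isotopy that involves a vertex. Later work on these complexes \cite{Kub,Van,Zhu} quotes the result. Prasolov \cite{Pra} proved a related theorem for Legendrian graphs up to edge contraction. We instead regard a grid diagram as a word whose letters are its columns, much as one reads a braid from a grid \cite{Crom,NT}. The grid diagrams that spell a given word form a convex family, so planar isotopies need no separate treatment. Only four short relations between words remain to be checked, and the theorem for links is not used.

In Section~\ref{sec:def} we recall the complex $C^-(g)$ of a saturated diagram $g$. It is a module over $R_V=\F[U_1,\dots,U_V]$, where $\F=\Z/2\Z$ and $V$ is the number of vertices. It has a relative Alexander grading in the first homology of the exterior $E(f)$ and an absolute Maslov grading in $\Z$. We prove the main theorem of \cite{HO} in the following form.

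\begin{introinv}
Let $g_1$ and $g_2$ be saturated graph grid diagrams of a transverse spatial graph $f$. Then $C^-(g_1)$ and $C^-(g_2)$ are chain homotopy equivalent, and hence quasi-isomorphic, as relatively-absolutely $(H_1(E(f)),\Z)$ bigraded complexes of $R_V$-modules. In particular, $HFG^-(g_1)\cong HFG^-(g_2)$ as bigraded $R_V$-modules.
\end{introinv}

In \cite{MOST,OSS,HO}, commutation invariance is proved by examining the ways in which pentagons and hexagons can be juxtaposed with rectangles and with each other. In Section~\ref{sec:inv} we obtain the same maps as the entries of one matrix-valued count of rectangles, whose square is a $2\times2$ trace. No new domains have to be examined. The matrices are in the spirit of the local systems and crossover arrows of Hanselman, Rasmussen and Watson \cite{HRW}. For stabilization we use the maps that Ozsv\'ath, Stipsicz and Szab\'o use for links \cite[Section 5.2]{OSS}, in place of the two filtrations of \cite{HO}. Our only contribution there is to extract all of their identities from one equation. Rectangle counts with nonzero square are a familiar tool; Ballinger and Dunkerley \cite{BD} recently proved a general stabilization lemma for such curved complexes of spatial graphs.

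Besides standard PL topology, we quote two things. One is the Reshetikhin--Turaev form of Reidemeister's theorem (Theorem~\ref{thm:RT}), which does not involve grids. The other consists of the facts from \cite{MOST} that make $C^-(g)$ a graded complex in the first place (Lemma~\ref{lem:two} and the properties of the Maslov grading). We take only definitions from \cite{HO}, and we do not revisit its comparison with sutured Floer homology.

\section{Transverse Spatial Graphs}\label{sec:graphs}

In this section we describe transverse spatial graphs by words. We work in the PL category, and $G$ is a finite oriented graph.

\begin{definition}
A \textbf{transverse spatial graph} is an embedding $f:G\to S^3$ together with a small flat disk centered at each vertex. The disk meets the graph only at the vertex, with the incoming edges on one side and the outgoing edges on the other. An \textbf{equivalence} is an ambient isotopy that respects the disks, the orientations, and the names of the vertices and edges.
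\end{definition}

We read diagrams from left to right. A vertical line meets a diagram in a \textbf{stack} of strands, each labeled by an edge of $G$ and a direction. We write $A\otimes B$ for the stack with $A$ below $B$. A \textbf{letter} is one of the following elementary diagrams:
\begin{itemize}
\item a \textbf{cup}, which creates two adjacent strands, or a \textbf{cap}, which joins two;
\item a \textbf{crossing} $\sigma$, in which a strand moves up over its neighbor, or $\bar\sigma$, in which a strand moves down over its neighbor;
\item a \textbf{vertex letter}, in which the incoming edges of a vertex arrive from the left in some order, the outgoing edges leave to the right in some order, and the disk is perpendicular to the reading direction.
\end{itemize}
A \textbf{word} is a sequence of letters, each acting on consecutive strands of the current stack. Products are written in reading order. A word is \textbf{closed} if it draws an embedding of $G$. By general position, every transverse spatial graph is drawn by a closed word.

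Let $\sigma_{A,B}:A\otimes B\to B\otimes A$ be the word in which each strand of $A$, the top one first, moves up over all of $B$. Let $\W$ be the category of stacks and words modulo the following relations, which may be applied anywhere inside a word.
\begin{enumerate}
\item[(W1)] Two consecutive letters, one acting below the other, may be performed in either order.
\item[(W2)] The words $\sigma\bar\sigma$ and $\bar\sigma\sigma$ on two strands may be deleted. So may a zigzag, that is, a cup followed by a cap with exactly one strand in common.
\item[(W3)] A cup or cap absorbs an adjacent crossing $\sigma$ of its two strands. A vertex letter absorbs an adjacent crossing $\sigma$ of two incoming or two outgoing edges. In each case the two strands exchange places in the letter.
\item[(W4)] A single strand $\ell$ slides over and under any letter $L:A\to B$:
\[
\sigma_{\ell,A}\,(L\otimes1)=(1\otimes L)\,\sigma_{\ell,B},\qquad
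\sigma_{A,\ell}\,(1\otimes L)=(L\otimes1)\,\sigma_{B,\ell}.
\]
\end{enumerate}
None of these changes the transverse spatial graph drawn by a closed word. For the converse we use the following theorem. Recall that a \textbf{strict ribbon category} is a strict monoidal category with duals, a braiding $\sigma$, and a natural automorphism $\theta$, the twist, such that $\theta_{A\otimes B}=(\theta_A\otimes\theta_B)\sigma_{A,B}\sigma_{B,A}$ and $\theta_{A^*}=(\theta_A)^*$.

\begin{theorem}[{\cite{RT}, \cite[Theorem I.2.5]{Tur}}]\label{thm:RT}
Color the bands of a ribbon graph in $\mathbb R^3$ by objects of a strict ribbon category, and color its coupons by morphisms. In a diagram of the graph, replace the crossings, twists, cups and caps by the corresponding structure maps and the coupons by their colors, and compose. The resulting morphism depends only on the isotopy class of the colored ribbon graph.
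\end{theorem}

\begin{theorem}\label{thm:words}
Closed words that draw equivalent transverse spatial graphs are equal in $\W$.
\end{theorem}

\begin{proof}
We first check that $\W$ is a strict ribbon category. It is monoidal by (W1), and nested cups and caps define duals by (W2). The words $\sigma_{A,B}$ are invertible by (W2), natural by (W4), and satisfy the hexagon identities by (W1). Let $\theta_A$ be the full twist braid on $A$, which is the identity for one strand. The formula for $\theta_{A\otimes B}$ is an identity of braids. Given this formula, it suffices to check $\theta_{A^*}=(\theta_A)^*$ on single strands, where it is trivial, and naturality on single letters. Naturality is clear for crossings and follows from (W3) for the other letters.

Give a closed word $W$ the blackboard framing, color each edge by its rightward strand, and make each vertex a coupon colored by its letter. Theorem~\ref{thm:RT} assigns to this ribbon graph the class of $W$. (For one of the two orientations, the structure map of a cup or cap includes a crossing and a twist, and these disappear by (W3).) Twisting the bands does not change this class.

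Now let $\phi$ be the final homeomorphism of an equivalence from the graph of $W$ to that of $W'$. Surround their vertices by small cubes $B_v$ and $B_v'$, which we identify by translation. The disks cut the boundary of each cube into an incoming and an outgoing hemisphere. By uniqueness of regular neighborhoods we may assume that $\phi(B_v)=B_v'$. Then $\phi|_{\partial B_v}$ preserves the orientation and each hemisphere; if $v$ is isolated, we arrange this by turning its disk over. Such a map is isotopic to the identity through maps of the same kind. Redefine $\phi$ on $B_v$ to be this isotopy on a collar of $\partial B_v$ and the translation on the remaining smaller cube. In the collar, the edges now trace out a braid over each hemisphere.

The new $\phi$ therefore carries the graph of $W$ to the graph of a word $W''$. This word is obtained from $W'$ by replacing each vertex letter with that of $W$ and inserting a braid on each side of it. By (W2) and (W3), $W''=W'$ in $\W$. Since $\phi$ preserves the orientation of $S^3$ and takes coupons to coupons, the ribbon graphs of $W$ and $W''$ are isotopic after twisting the bands. The isotopy can be pushed off the point at infinity, so $W=W''$ in $\W$ by Theorem~\ref{thm:RT}.
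\end{proof}

\section{Graph Grid Diagrams}\label{sec:grid}

In this section we recall graph grid diagrams and their moves, and translate between diagrams and words. Sinks and sources are allowed throughout the section.

\subsection{Graph Grid Diagrams and Grid Moves}

\begin{definition}
A \textbf{graph grid diagram} is an $n\times n$ grid in which some squares carry a marking, $X$ or $O$, with exactly one $O$ in each row and each column. Some $O$'s are starred. An unstarred $O$ has exactly one $X$ in its row and exactly one in its column. Every marking is connected to a starred $O$ by steps along rows and columns.
\end{definition}

In each column, join the $X$'s to the $O$ by disjoint arcs above the plane. In each row, join the $O$ to the $X$'s by disjoint arcs below the plane. Taking the starred $O$'s as vertices, with disks in the plane, we get a transverse spatial graph. The diagram \textbf{represents} $f$ if this graph is equivalent to $f$. We fix an equivalence, so that each marking is labeled by an edge or vertex of $G$. We identify a row or column with the segment spanned by its markings, and we allow these segments to have any distinct real coordinates.

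The \textbf{graph grid moves} of \cite{HO} are the following, together with their inverses and the moves obtained by interchanging rows and columns. We usually drop the primes.
\begin{description}
\item[Cyclic permutation] Move the first column to the last position.
\item[Commutation$'$] Exchange two adjacent columns, provided that the vertical circle of the grid torus can be divided into two closed arcs with common endpoints, one containing the heights of the markings of each column.
\item[Stabilization$'$] Choose an $X$. Insert a new row next to its row, on either side, and a new column anywhere. Move the $X$ vertically into the new row. In the new column, put an $O$ in the new row and an $X$ in the old row. We call this a row stabilization.
\end{description}
A commutation slides two unlinked trees past each other, and a stabilization reroutes one edge in a thin neighborhood of a row or column. Neither changes the labeled transverse spatial graph. Note that two adjacent columns commute if their vertical extents are disjoint, or if one has just two markings and its extent contains that of the other. A column consisting of two markings in adjacent rows commutes with every column.

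\subsection{From Words to Graph Grid Diagrams}

We draw a cup or cap as a column joining two rows. We draw a crossing as a column that passes over one row and joins a row ending there to a row beginning there. More generally, an \textbf{arc letter} is a column with two markings that passes over any number of strands, and whose two rows may each extend to the left or to the right. A \textbf{jog} is an arc letter that passes over nothing and has one row on each side. In this section words may contain arbitrary arc letters.

We draw a vertex letter with $q$ outgoing edges using columns $c_0,\dots,c_q$ and one extra row $\rho$, as in this example:
\[
\begin{array}{c|ccc|c}
 & c_0 & c_1 & c_2 & \\ \hline
 & & O & & \longrightarrow\\
 & & & O & \longrightarrow\\
\rho & O^* & X & X & \\
\longrightarrow & X & & & \\
\longrightarrow & X & & &
\end{array}
\]
The incoming rows lie below $\rho$ and end on $c_0$. The column $c_i$ joins $\rho$ to the $i$th outgoing row from the top.

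To make a \textbf{layout} of a closed word, draw its letters in consecutive vertical strips. Give the rows distinct heights, so that in each strip they appear in the order that the letter prescribes. This can be done from left to right, placing each new row anywhere in the appropriate gap. The orientations determine which markings are $X$'s and which are $O$'s. The result is a graph grid diagram representing the graph drawn by the word. In particular, every transverse spatial graph has a graph grid diagram.

\begin{lemma}\label{lem:layout}
Each of the following can be achieved by commutations and (de)stabilizations.
\begin{enumerate}
\item Passing from one layout of a word to any other.
\item Inserting or deleting a jog.
\item \textbf{Fusing} two adjacent columns that are joined by exactly one row, whose $O$ is unstarred: the row is deleted and the columns are merged.
\end{enumerate}
In particular, two consecutive arc letters with a row joining them can be replaced by one arc letter.
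\end{lemma}

\begin{proof}
(1) The conditions on the order of the rows in each strip are strict linear inequalities, so they define an open convex set of heights. Along a generic path in this set, rows pass each other one pair at a time. Two rows that pass never meet the same strip, so their horizontal extents are disjoint and they commute.

(2) A row stabilization whose new column lies between two strips, and meets the chosen row, inserts a jog.

(3) This is a column destabilization. Two arc letters cannot be joined by two rows, since they would then form a component with no vertex.
\end{proof}

\begin{lemma}\label{lem:normal}
Every graph grid diagram is related by commutations and (de)stabilizations to a layout of a closed word in cups, caps, crossings and vertex letters.
\end{lemma}

\begin{proof}
Consider a starred $O$, with row $\rho$ and column $c_0$. One round of row stabilizations replaces the $X$'s in $\rho$ by $X$'s to the right of $c_0$. Perform a second round, creating columns $c_1,\dots,c_q$ in that order immediately to the right of $c_0$, and putting each new row immediately above $\rho$. Do this at every vertex. Then, at every vertex, perform a column stabilization at each $X$ in $c_0$, putting the new column immediately to the left of $c_0$ and the new row immediately below $\rho$.

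Each vertex is now drawn as a vertex letter, and every other column is an arc letter. Each arc letter is a jog, or is obtained by fusing a string of crossings, a cup followed by crossings, or crossings followed by a cap. Apply Lemma~\ref{lem:layout}.
\end{proof}

\subsection{The Graph Grid Theorem}

\begin{theorem}\label{thm:grid}
Any two graph grid diagrams of the same transverse spatial graph are connected by finitely many graph grid moves. The moves can be chosen to respect the labels, and cyclic permutations are not needed.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:normal} and Theorem~\ref{thm:words}, it suffices to realize each of (W1)--(W4) by moves. By Lemma~\ref{lem:layout}, we may choose the layout and insert or delete jogs freely.

\smallskip
\textbf{(W1).} Choose a layout in which all rows of one letter lie below all rows of the other. Then the columns of the two letters commute.

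\smallskip
\textbf{(W2).} In each case the two columns fuse to a jog.

\smallskip
\textbf{(W3).} A crossing fuses with the cup or cap, or with $c_0$ if it involves incoming edges. Suppose instead that the $i$th outgoing edge moves up over the $(i-1)$st. The column of the crossing lies higher than $c_{i+1},\dots,c_q$, so we can commute it past them and fuse it with $c_i$. The extent of the fused column contains that of $c_{i-1}$. Commuting these two columns gives the vertex letter with the two edges exchanged.

\smallskip
\textbf{(W4), sliding over.} Fuse $\sigma_{\ell,A}$ into one column; if $A$ is empty, insert an upward jog instead. Choose a layout in which all rows of $L$ have heights between the ends of this column. Commute it past the columns of $L$. It is now the fusion of $\sigma_{\ell,B}$, or a jog if $B$ is empty.

\smallskip
\textbf{(W4), sliding under.} Follow $\sigma_{A,\ell}(1\otimes L)$ by an upward jog on each strand of $B$, the top one first. The rows created by $\sigma_{A,\ell}$ and by $L$ all begin and end within the horizontal extent of the row of $\ell$. Choose a layout in which they lie in a narrow band just above that row, containing no other rows, so that the jogs end above the band. Commute the rows of the band down past the row of $\ell$. The initial crossings become jogs and the final jogs become crossings. Deleting the jogs leaves $(L\otimes1)\sigma_{B,\ell}$.
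\end{proof}

\section{Graph Floer homology}\label{sec:def}

In this section we recall the complex of \cite{HO} and state the invariance theorem. From now on all diagrams are \textbf{saturated}, meaning that every row and column contains an $X$. Equivalently, $G$ has no sinks or sources.

\subsection{The Chain Complex}

View an $n\times n$ diagram $g$ on the torus. A \textbf{state} is a set of $n$ lattice points, one on each horizontal and each vertical grid circle. Suppose that two states $\x$ and $\y$ differ in exactly two points. A \textbf{rectangle} from $\x$ to $\y$ is an embedded rectangle whose lower left and upper right corners are the points of $\x\smallsetminus\y$, and whose other corners are the points of $\y\smallsetminus\x$. It is \textbf{empty} if its interior misses $\x$.

Let $\Os=\{O_1,\dots,O_n\}$, where $O_1,\dots,O_V$ are the starred $O$'s. Give each marking $p$ a \textbf{weight} $u_p$, namely $u_{O_i}=U_i$ and $u_X=0$. Then $C^-(g)$ is the free module over $R_n=\F[U_1,\dots,U_n]$ generated by the states, with
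\begin{equation}\label{eq:d}
\partial\x=\sum_{\y}\ \sum_{\substack{r\text{ empty,}\\ \text{from }\x\text{ to }\y}}\Big(\prod_{p\in r}u_p\Big)\,\y .
\end{equation}
Its homology is $HFG^-(g)$. We regard both as $R_V$-modules.

The following standard fact does not involve the markings. The \textbf{domain} of a pair of rectangles is their sum as a $2$-chain.

\begin{lemma}[{\cite[proof of Proposition 2.10]{MOST}}]\label{lem:two}
Consider the pairs consisting of an empty rectangle from $\x$ to some state and an empty rectangle from that state to $\z$. If $\z\neq\x$, each domain that occurs comes from exactly two pairs. If $\z=\x$, the domains are the $n$ full rows and the $n$ full columns of the torus, and each occurs once.
\end{lemma}

Hence, for any choice of weights in a commutative $\F$-algebra, the square of the operator \eqref{eq:d} is multiplication by
\begin{equation}\label{eq:square}
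\sum_{\text{rows }\rho}\ \prod_{p\in\rho}u_p+\sum_{\text{columns }c}\ \prod_{p\in c}u_p .
\end{equation}
For the weights above, this is zero because $g$ is saturated.

\subsection{Gradings}

If a marking $p$ lies on an edge, let $w(p)\in H_1(E(f))$ be the meridian of that edge. If $p$ is a vertex, let $w(p)$ be the sum of the meridians of its incoming edges, which equals the sum for its outgoing edges. Define degrees in $H_1(E(f))\oplus\Z$ by
\[
|X|=(w(X),0),\qquad |O|=(-w(O),-2).
\]
The degrees in any row or column add up to $(0,-2)$.

Draw the grid in $[0,n]^2$, with states in $[0,n)^2$. Write $p<q$ if both coordinates of $p$ are smaller than those of $q$, and let $\I(P,Q)$ count the pairs in $P\times Q$ with $p<q$. The Alexander and Maslov gradings are the two components of
\begin{equation}\label{eq:gr}
\gr(\x)=\sum_{q\in\x}\ \sum_{\text{markings }p<q}|p|\ +\ \big(0,\ \I(\x,\x)+\I(\Os,\Os)+1-n\big),
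\end{equation}
and $U_i$ has degree $|O_i|$. The formulas in \cite{HO} average over $p<q$ and $p>q$. They agree with \eqref{eq:gr} because the Alexander degrees sum to zero in each row and column, and because $\I(\x,\Os)=\I(\Os,\x)+n$.

For an empty rectangle $r$ from $\x$ to $\y$ we have
\begin{equation}\label{eq:rect}
\gr(\x)-\gr(\y)=(0,1)+\sum_{p\in r}|p| .
\end{equation}
The Maslov component of this formula, and the invariance of the Maslov grading under cyclic permutation, are \cite[Lemmas 2.4 and 2.5]{MOST}; both involve only the $O$'s. The Alexander component of $\sum_{p<q}|p|$ vanishes when $q$ is on the boundary of $[0,n]^2$, so it is a function on the torus. Inclusion--exclusion then gives the Alexander component of \eqref{eq:rect} for every rectangle, empty or not. Any two states are connected by a sequence of rectangles, so a cyclic permutation changes the Alexander grading by a constant.

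Thus $\partial$ has degree $(0,-1)$. We consider the bigrading up to shifts by $H_1(E(f))\oplus0$; this is what \textbf{relatively-absolutely bigraded} means. We may therefore cut the torus open wherever we like.

\begin{theorem}\label{thm:inv}
Let $g_1$ and $g_2$ be saturated graph grid diagrams of a transverse spatial graph $f$. Then $C^-(g_1)$ and $C^-(g_2)$ are chain homotopy equivalent, and hence quasi-isomorphic, as relatively-absolutely $(H_1(E(f)),\Z)$ bigraded complexes of $R_V$-modules. In particular, $HFG^-(g_1)\cong HFG^-(g_2)$ as bigraded $R_V$-modules.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:grid}, the diagrams are connected by commutations and (de)stabilizations that respect the labels. These moves preserve saturation and the starred $O$'s. For each move, Proposition~\ref{prop:comm} or~\ref{prop:stab} gives an $R_V$-linear homotopy equivalence that is homogeneous of Maslov degree zero. Taking homogeneous components, we may assume that its homotopy inverse and the homotopies are homogeneous too. Now compose.
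\end{proof}

Setting $U_1=\dots=U_V=0$ in these equivalences proves the invariance of $\widehat{HFG}$ as well.

\section{Invariance of $HFG^-(f)$}\label{sec:inv}

In this section we prove the two propositions used above. Reflection in the diagonal preserves \eqref{eq:d} and \eqref{eq:gr}, so it is enough to treat column commutations and row stabilizations.

\subsection{Commutation$'$ Invariance}

\begin{proposition}\label{prop:comm}
If $g$ and $g'$ differ by a commutation, then there is an $R_n$-linear homotopy equivalence $\Phi:C^-(g)\to C^-(g')$ that is homogeneous of Maslov degree zero.
\end{proposition}

Draw both diagrams on one torus, so that they have the same states. Let $\beta$ be the circle between the two columns. Let $P$ and $Q$ be the markings of the left and right column in $g$; in $g'$ they change sides. Push all of these markings horizontally onto $\beta$, displacing two of them slightly within their row if they collide. By the definition of commutation, we can do this and choose points $a,b\in\beta$, off the horizontal circles, so that going down $\beta$ we meet $a$, $P$, $b$, $Q$ in cyclic order.

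Attach to these points the following matrices over $R=R_n[s,t]$, where $p\in P$ and $q\in Q$:
\[
T_a=\begin{pmatrix}1&0\\ s&1\end{pmatrix},\qquad
T_p=\begin{pmatrix}u_p&0\\0&1\end{pmatrix},\qquad
T_b=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
T_q=\begin{pmatrix}1&0\\0&u_q\end{pmatrix}.
\]
The \textbf{transport} along a path in $\beta$ is the composite of $T_z$ for each of these points $z$ that the path crosses downward, and of the adjugate $\adj T_z$ for each one that it crosses upward. Note that $T_z\adj T_z=(\adj T_z)T_z=\det T_z$. This scalar is $u_z$ for a marking and $1$ for $a$ and $b$.

If a rectangle $r$ from $\x$ to $\y$ has a side on $\beta$, then that side is a path from $\x\cap\beta$ to $\y\cap\beta$. It runs down if $r$ lies to the left of $\beta$, and up if $r$ lies to the right. If $r$ has no side on $\beta$, assign it the constant path. Let $T(r)$ be the transport along this path, multiplied by the weights of all markings in the interior of $r$. On $C^-(g)\otimes_{R_n}R^2$, define
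\[
D(\x\otimes\xi)=\sum_{\y}\ \sum_{\substack{r\text{ empty,}\\ \text{from }\x\text{ to }\y}}\y\otimes T(r)\xi .
\]

\begin{lemma}\label{lem:trace}
$D^2=st\cdot\mathrm{Id}$.
\end{lemma}

\begin{proof}
Let $r_1,r_2$ be consecutive rectangles starting at $\x$, with domain $\psi$. Join their paths and cancel any backtracking. Each cancellation at a point $z$ contributes the scalar $\det T_z$. So $T(r_2)T(r_1)$ is the transport along the reduced path times $\prod_p u_p^{m_p}$. Here $m_p$ is the multiplicity of $\psi$ at the marking $p$, where for $p\in\beta$ we take the smaller of the multiplicities on the two sides. The reduced path is determined by its initial point and by the part of $\partial\psi$ on $\beta$. Hence $T(r_2)T(r_1)$ depends only on $\x$ and $\psi$.

By Lemma~\ref{lem:two}, all terms of $D^2$ cancel except those of the rows and columns. Every row, and every column not adjacent to $\beta$, has $m_X=1$ for some $X$ and contributes zero. The column to the left of $\beta$ contributes the transport $T$ once around $\beta$ downward. The column to the right contributes $\adj T$. Their sum is $T+\adj T=\tr T$. Since $P$ and $Q$ each contain an $X$,
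\[
\tr T=\tr\left[
\begin{pmatrix}1&0\\0&0\end{pmatrix}
\begin{pmatrix}1&t\\0&1\end{pmatrix}
\begin{pmatrix}0&0\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\s&1\end{pmatrix}\right]=st.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comm}]
When $s=t=0$, the matrix $T(r)$ is diagonal, and its entries are the coefficients of $r$ in the differentials $\partial$ of $g$ and $\partial'$ of $g'$. A side of a rectangle crosses each of $a$ and $b$ at most once. Therefore
\[
D=\begin{pmatrix}\partial+stK&t\Psi\\ s\Phi&\partial'+stK'\end{pmatrix},
\]
where $\Phi,\Psi,K,K'$ are defined over $R_n$. Comparing the coefficients of $s$, $t$ and $st$ in Lemma~\ref{lem:trace} gives
\[
\Phi\partial=\partial'\Phi,\qquad \Psi\partial'=\partial\Psi,\qquad
\Psi\Phi+\partial K+K\partial=1,\qquad \Phi\Psi+\partial'K'+K'\partial'=1 .
\]
So $\Phi$ is a homotopy equivalence.

It remains to find its degree. Cut the torus so that $\beta$ is in the interior of the square. For $z\in\beta$, put
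\[
\delta(z)=\sum_{q\in Q\text{ below }z}|q|-\sum_{p\in P\text{ below }z}|p| .
\]
This is well defined on the circle $\beta$, because $P$ and $Q$ have the same total degree. Let $O_P$ and $O_Q$ be the $O$'s in $P$ and $Q$. Let $\varepsilon=1$ if $O_P$ is above $O_Q$, and $\varepsilon=-1$ otherwise. By \eqref{eq:gr}, the gradings in $g'$ and $g$ satisfy
\[
\gr'(\y)=\gr(\y)+\delta(\y\cap\beta)+(0,\varepsilon).
\]

A term of $\Phi\x$ comes from a rectangle $r$ from $\x$ to $\y$ whose path crosses $a$. Its coefficient is the product of the weights of the markings that $r$ covers, when those on the path after $a$ are placed as in $g'$ and all others as in $g$. Whether the path runs down or up, the total degree of these markings exceeds the sum in \eqref{eq:rect} for $g$ by $\delta(a)-\delta(\y\cap\beta)$. Adding, we find that $\Phi$ is homogeneous of degree $\delta(a)+(0,\varepsilon-1)$.

From top to bottom, the possible orders are $(a,O_P,O_Q)$, $(O_P,O_Q,a)$ and $(O_Q,a,O_P)$. In the first two, $\delta(a)$ has Maslov component $0$ and $\varepsilon=1$. In the third, it has Maslov component $2$ and $\varepsilon=-1$. So the Maslov degree of $\Phi$ is zero.
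\end{proof}

\subsection{Stabilization$'$ Invariance}

\begin{proposition}\label{prop:stab}
If $\bar g$ is a stabilization of the $n\times n$ diagram $g$, then there is an $R_n$-linear homotopy equivalence $F:C^-(\bar g)\to C^-(g)$ that is homogeneous of Maslov degree zero.
\end{proposition}

\begin{proof}
Let $X_1$ be the marking that is moved, and let $X_2$ and $O$ be the new markings. The new column commutes with every column, so we can bring it immediately to the right of $X_1$. The new row then commutes with the old one. By Proposition~\ref{prop:comm}, we may thus assume that the square of $X_1$ in $g$ has been replaced by the block
\[
\begin{array}{|c|c|}\hline X_1&O\\ \hline &X_2\\ \hline\end{array}
\]
whose center we call $\star$. Let $U$ be the variable of $O$. Let $\omega\in R_n$ be the product of the weights of the other markings in the row of $X_2$. Thus $\omega=U_k$ if that row contains only $X_2$ and $O_k$, and $\omega=0$ otherwise.

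Give $X_2$ the weight $t$ instead of $0$, and let $D$ be the resulting operator \eqref{eq:d} for $\bar g$. By \eqref{eq:square},
\begin{equation}\label{eq:stab}
D^2=t(U+\omega).
\end{equation}
Let $I$ and $N$ be the free $R_n$-modules on the states that do and do not contain $\star$. We identify $I$ with $C^-(g)$ by deleting $\star$. An empty rectangle meets the block as follows.
\begin{itemize}
\item From $I$ to $I$, it misses the block. Such rectangles correspond to the empty rectangles of $g$ that miss $X_1$, and they cover the same markings.
\item From $I$ to $N$, it has $\star$ as its lower left or upper right corner, so it covers only $O$ or only the blank square.
\item From $N$ to $I$, it has $\star$ as one of the other two corners, so it covers only $X_2$ or only $X_1$.
\item From $N$ to $N$, it does not have $\star$ as a corner, so if it covers $O$ then it also covers $X_1$ or $X_2$.
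\end{itemize}
Since $X_1$ has weight zero, the matrix of $D$ with respect to $I\oplus N$ is
\[
D=\begin{pmatrix}\partial&th\\ e_0+Ue_1&d+tk_0+tUk_1\end{pmatrix},
\]
where $\partial$ is the differential of $g$, and $h,d,e_i,k_i$ are defined over $R_n$. Comparing coefficients in \eqref{eq:stab} gives $d^2=0$ and
\[
\partial h=hd,\qquad e_1\partial=de_1,\qquad he_1=1,\qquad e_1h+dk_1+k_1d=1,\qquad he_0=\omega .
\]
The first four identities say that $h:(N,d)\to(I,\partial)$ is a homotopy equivalence.

Setting $t=0$ shows that $C^-(\bar g)$ is the mapping cone of $e_0+Ue_1:I[U]\to N[U]$. Applying $h$ to $N[U]$ gives a homotopy equivalence from this cone to the cone of
\[
h(e_0+Ue_1)=\omega+U:I[U]\to I[U].
\]
This map is injective, and $I[U]=I\oplus(\omega+U)I[U]$ as complexes over $R_n$. So the second cone is the direct sum of $I$ and a contractible complex. Projecting to $I$, we obtain a homotopy equivalence $F$ that vanishes on $I[U]$ and is given by $F(U^m\x)=\omega^mh(\x)$ for $\x\in N$.

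Finally, cut the torus so that the block is in the upper right corner, and cut $g$ in the same way. For a state $\y$ of $g$, the markings below and to the left of its points do not change. The markings $p<\star$ are those of $g$ other than $X_1$, with total degree $(0,-2n)-|X_1|$. The two counts $\I$ in \eqref{eq:gr} each grow by $n$, and the size of the grid grows by one. Hence
\[
\gr_{\bar g}(\y\cup\{\star\})=\gr_g(\y)-|X_1|-(0,1).
\]
The rectangles counted by $h$ cover $X_2$, and $|X_2|=|X_1|$. So $h$ has degree $(0,0)$ by \eqref{eq:rect}. If $\omega\ne0$, then $\omega$ and $U$ both have degree $(0,-2)-|X_2|$. Therefore $F$ has degree $(0,0)$.
\end{proof}

\end{document}
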